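\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\htop}{\textup{h}_\textup{top}}
\newcommand{\hash}{{\scriptscriptstyle\#}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\rf}{\bar{\rho}^f}


\begin{document}
\frenchspacing

\title[Barycentres and Symbolic Representations]{Barycentres, Generators and
Symbolic Representations of Intrinsically Ergodic Algebraic Actions}
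\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Schmidt proved that every intrinsically ergodic principal algebraic
action of a countably infinite amenable group has a natural symbolic
representation and explicit finite generators. We give a short proof: moving
each point halfway to the barycentre of its fibre under the coding map
preserves entropy, hence preserves Haar measure, and this forces the fibres to
be trivial.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a countably infinite discrete group with identity
$1_\Gamma$, and $\ZZ\Gamma$ is its integral group ring. For
$f=\sum_{\gamma}f_\gamma\cdot\gamma\in\ZZ\Gamma$ put
$\|f\|_1=\sum_\gamma|f_\gamma|$, and let $f^+$ and $f^-$ collect the terms of
$f$ with positive and with negative coefficients. With $\TT=\RR/\ZZ$, the
formulas
\[
(\lambda^\gamma x)_\delta=x_{\gamma^{-1}\delta},\qquad
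(\rho^fx)_\gamma=\sum\nolimits_{\delta\in\Gamma}f_\delta\, x_{\gamma\delta}
\]
define the left shift action $\lambda$ of $\Gamma$ on $\TT^\Gamma$ and an
endomorphism $\rho^f$ of $\TT^\Gamma$ commuting with it. We write $\bl$ and
$\rf$ for the maps given by the same formulas on $\RR^\Gamma$. The kernel
$X_f=\ker\rho^f$ is a compact $\lambda$-invariant group with dual
$\ZZ\Gamma/\ZZ\Gamma f$. Its normalized Haar measure is denoted by $\mu_f$.

\begin{definition}
The restriction $\lambda_f$ of $\lambda$ to $(X_f,\mu_f)$ is the
\emph{principal algebraic action} associated with $f$.
\end{definition}

Such an action comes with an obvious coding. Lift $x\in X_f$ to the point
$y\in[0,1)^\Gamma$ above it; then $\rf y$ is a bounded array of integers. The
question is whether this array determines $x$ almost surely.

\medskip
For hyperbolic toral automorphisms, symbolic models were first obtained from
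Markov partitions (\cite{Sinai}, \cite{Bowen}). Vershik \cite{Vershik} found
an arithmetic construction based on homoclinic points, which was developed
further in \cite{KV} and, for expansive $\ZZ^d$-actions, in \cite{ES}. A
nonexpansive action need not have any nonzero homoclinic point, and $\rf$ then
has a nontrivial kernel in $\ell^\infty(\Gamma,\RR)$. For $\Gamma=\ZZ$ this
situation was studied by Lindenstrauss and Schmidt \cite{LinS}, by means of a
cocycle with values in that kernel.

Li and Schmidt \cite[Theorem 3.18]{LS}\footnote{Results of \cite{LS} are
numbered as in the arXiv version of November 2023.} showed that the coding is
nevertheless an isomorphism $(\textup{mod}\;\mu_f)$ whenever $\Gamma$ is
amenable and $\lambda_f$ is intrinsically ergodic. Their proof has three
ingredients. A Borel section of the coding yields a kernel-valued cocycle,
which is shown to be a coboundary \cite[Proposition 2.1]{LS}. Bounded closed
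invariant subsets of the kernel have zero topological entropy
\cite[Proposition 3.2 and Lemma 3.3]{LS}. Finally, by a theorem of Chung and
Li \cite[Theorem 8.6]{CL}, intrinsic ergodicity implies completely positive
entropy, so that $\lambda_f$ has no nontrivial factor inside the kernel.

Here we prove the same theorem (Theorem \ref{t:main}) without the cocycle, the
entropy estimate for the kernel, or completely positive entropy. The fibres of
$y\mapsto\rf y$ are convex, so we may move every point halfway to the
barycentre of its fibre. This map is equivariant and injective. It therefore
carries Haar measure to a measure of the same entropy, which must be Haar
measure again. But a measure-preserving map cannot halve the distance to the
barycentre unless that distance is zero. All we need to know about entropy is
that it is a conjugacy invariant and that Haar measure maximizes it. The two
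generators of \cite{LS} follow in Section \ref{s:generators}.

Two elements of this argument have appeared before. The barycentre is implicit
in the proof of \cite[Proposition 2.1]{LS}, as the sum of the Borel section
and the cobounding function. For irreducible ergodic automorphisms, it is
observed in the introduction of \cite{LinS} that an invariant measure which
differs from Haar measure only along the kernel (is \emph{centrally
equivalent} to it) has maximal entropy, and so equals Haar measure. The
contraction towards the barycentre is, to our knowledge, new.

Section \ref{s:examples} is not needed for the main theorem. There we use the
barycentre once more, to answer a question from \cite{LS} about a zero-entropy
action of the Heisenberg group.

\section{Linearization of principal algebraic actions}
\label{s:linearization}

Fix $f\in\ZZ\Gamma$. As in \cite{LS} we consider the $\bl$-invariant sets
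\[
Y_f=\{y\in[0,1)^\Gamma\mid \rf y\in\ZZ^\Gamma\},\qquad Z_f=\rf(Y_f),
\]
and their closures $\bar Y_f$ and $\bar Z_f$ in the product topology (which is
the weak$^*$ topology on bounded subsets of $\ell^\infty(\Gamma,\RR)$). Then
$Y_f=\bar Y_f\cap[0,1)^\Gamma$, and $\rf$ maps $\bar Y_f$ continuously and
equivariantly onto the subshift
\[
\bar Z_f\subset\{c_f^-,\dots,c_f^+\}^\Gamma,\qquad
c_f^-=\min\{0,1-\|f^-\|_1\},\quad c_f^+=\max\{0,\|f^+\|_1-1\}.
\]

Let $\eta\colon\bar Y_f\to X_f$ be reduction modulo $1$. Its restriction to
$Y_f$ is an equivariant bijection, with Borel inverse
$\sigma\colon X_f\to Y_f$. Thus invariant probability measures on $Y_f$ and on
$X_f$ correspond to each other bijectively, and corresponding measures give
measurably conjugate actions. We put
\[
\nu_f=\sigma_*\mu_f,\qquad \nu_f^\hash=\rf_*\nu_f .
\]
In \cite{LS} the measure $\nu_f$ is introduced as the unique invariant lift of
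$\mu_f$ to $\bar Y_f$. The next lemma, whose proof follows that of
\cite[Lemma 3.7]{LS}, serves only to show that the two definitions agree.

\begin{lemma}
\label{l:lift}
If $\nu$ is a Borel probability measure on $\bar Y_f$ with $\eta_*\nu=\mu_f$,
then $\nu=\nu_f$.
\end{lemma}

\begin{proof}
The closed subgroup $\{x_\gamma\mid x\in X_f\}\subset\TT$ does not depend on
$\gamma$. If it is finite, then $\bar Y_f=Y_f$. Otherwise it is $\TT$, each
$x_\gamma$ is uniformly distributed under $\mu_f$, and
$\nu(\{y_\gamma=1\})\le\mu_f(\{x_\gamma=0\})=0$. In both cases $\nu(Y_f)=1$,
so that $\nu=\sigma_*\eta_*\nu=\nu_f$.
\end{proof}

Let $\mathcal S$ be the invariant sigma-algebra on $Y_f$ generated by the map
$\rf$. Conditional expectation with respect to $\nu_f$, given $\mathcal S$,
provides the \emph{barycentre} $m(z)$ of the fibre over $z\in\bar Z_f$.

\begin{lemma}
\label{l:barycentre}
There is an equivariant Borel map $m\colon\bar Z_f\to[0,1]^\Gamma$ such that
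$m(\rf y)_\gamma=E(y_\gamma\mid\mathcal S)$ $\nu_f$-a.e. for every
$\gamma\in\Gamma$. It satisfies $\rf m(z)=z$ for $\nu_f^\hash$-a.e.
$z\in\bar Z_f$.
\end{lemma}

\begin{proof}
Choose a Borel function $m_0\colon\bar Z_f\to[0,1]$ with
$m_0(\rf y)=E(y_{1_\Gamma}\mid\mathcal S)$ a.e., and define
$m(z)_\gamma=m_0(\bl^{\gamma^{-1}}z)$. This map is equivariant. Since
$y_\gamma=(\bl^{\gamma^{-1}}y)_{1_\Gamma}$, and since $\nu_f$ and $\mathcal S$
are invariant, $m(\rf y)_\gamma=E(y_\gamma\mid\mathcal S)$ a.e. Writing
$z=\rf y$ we obtain, for every $\gamma$ and almost every $y$,
\[
(\rf m(z))_\gamma=\sum\nolimits_\delta f_\delta\,E(y_{\gamma\delta}\mid\mathcal S)
=E(z_\gamma\mid\mathcal S)=z_\gamma. \qedhere
\]
\end{proof}

\section{Symbolic representation of intrinsically ergodic actions}
\label{s:symbolic}

In this section $\Gamma$ is amenable.

\begin{definition}[\cite{Weiss}]
The action $\lambda_f$ is \emph{intrinsically ergodic} if
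$\htop(\lambda_f)<\infty$ and exactly one invariant Borel probability measure
on $X_f$ has entropy $\htop(\lambda_f)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.18]{LS}}]
\label{t:main}
Let $\Gamma$ be a countably infinite amenable group, and let $f\in\ZZ\Gamma$
be such that $\lambda_f$ is intrinsically ergodic. Then the maps
\[
(X_f,\mu_f)\xleftarrow{\ \eta\ }(\bar Y_f,\nu_f)
\xrightarrow{\ \rf\ }(\bar Z_f,\nu_f^\hash)
\]
are measurable conjugacies between $\lambda_f$ and the shift actions on
$\bar Y_f$ and $\bar Z_f$.
\end{theorem}

The proof uses the classical fact that Haar measure has maximal entropy (see
\cite{Berg} for $\Gamma=\ZZ$). For completeness we recall the argument of
\cite[Theorem 2.2]{Deninger}.

\begin{lemma}
\label{l:Haar}
$h_{\mu_f}(\lambda_f)=\htop(\lambda_f)$.
\end{lemma}

\begin{proof}
Take a compatible translation invariant metric $\mathsf d$ on $X_f$, a number
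$\varepsilon>0$, and a finite Borel partition $\mathcal P$ into sets of
diameter $<\varepsilon/2$. For finite $F\subset\Gamma$ let
$U=\{x\mid\mathsf d(\lambda^\gamma x,0)<\varepsilon/2\text{ for all }\gamma\in F\}$.
The translates of $U$ by the points of an $(F,\varepsilon)$-separated set $S$
are disjoint, and every atom of
$\mathcal P^F=\bigvee_{\gamma\in F}\lambda^{\gamma^{-1}}\mathcal P$ lies in a
translate of $U$. Hence $\log|S|\le-\log\mu_f(U)\le H_{\mu_f}(\mathcal P^F)$.
Dividing by $|F|$, running through a F{\o}lner sequence and letting
$\varepsilon\to0$ gives $\htop(\lambda_f)\le h_{\mu_f}(\lambda_f)$. The
opposite inequality holds for every invariant measure, by the variational
principle \cite[Theorem 9.48]{KL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The map $\eta$ is a conjugacy by the definition of $\nu_f$. To deal with $\rf$
we show that
\begin{equation}
\label{eq:inverse}
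y=m(\rf y)\qquad\text{for $\nu_f$-a.e. }y .
\end{equation}
By Lemma \ref{l:barycentre}, the invariant Borel sets
\[
Z'=\{z\in\bar Z_f\mid\rf m(z)=z\},\qquad Y'=\{y\in Y_f\mid\rf y\in Z'\}
\]
have full measure. For $y\in Y'$ define
\[
Ty=\tfrac12\bigl(y+m(\rf y)\bigr).
\]
Then $Ty\in[0,1)^\Gamma$ and $\rf(Ty)=\rf y$. So $T$ is an equivariant Borel
map from $Y'$ to $Y'$, and we can recover $y$ from $w=Ty$ by the formula
$y=2w-m(\rf w)$. Thus $T$ is a Borel isomorphism of $Y'$ onto the Borel set
$\{w\in Y'\mid 2w-m(\rf w)\in[0,1)^\Gamma\}$.

It follows that $\eta\circ T$ conjugates the shift on $(Y_f,\nu_f)$ to
$\lambda_f$ on $(X_f,\eta_*T_*\nu_f)$. The invariant measure $\eta_*T_*\nu_f$
therefore has the same entropy as $\mu_f$. By Lemma \ref{l:Haar} and intrinsic
ergodicity it is equal to $\mu_f$, which means that $T_*\nu_f=\nu_f$.

Now fix $\gamma\in\Gamma$. The bounded function
$D(y)=|y_\gamma-m(\rf y)_\gamma|$ satisfies $D\circ T=\frac12D$ on $Y'$, so
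that
\[
\int D\,d\nu_f=\int D\circ T\,d\nu_f=\frac12\int D\,d\nu_f .
\]
Hence $D=0$ a.e., and \eqref{eq:inverse} is proved.

Finally, $\rf$ maps the invariant Borel set $\{y\in Y_f\mid y=m(\rf y)\}$
bijectively onto the Borel set $\{z\in Z'\mid m(z)\in Y_f\}$, with inverse
$m$. Both sets have full measure by \eqref{eq:inverse}, so $\rf$ is a
conjugacy.
\end{proof}

\begin{remarks}
(1) Amenability and intrinsic ergodicity were used only to ensure that no
other invariant measure on $X_f$ gives an action conjugate to
$(X_f,\mu_f,\lambda_f)$. The theorem holds for every $\Gamma$ and $f$ with
this property.

(2) Li and Schmidt also show that the subshifts $\bar Y_f$ and $\bar Z_f$ have
topological entropy $\htop(\lambda_f)$ and are intrinsically ergodic
\cite[Theorem 3.8 and Proposition 3.16]{LS}. These are separate results, which
we neither use nor reprove.
\end{remarks}

\section{Generators of intrinsically ergodic actions}
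\label{s:generators}

We keep the hypotheses of Theorem \ref{t:main}, and note that $f\ne0$ because
$\htop(\lambda_f)<\infty$. A finite Borel partition of $X_f$ is a
\emph{generator} $(\textup{mod}\;\mu_f)$ if its translates generate the Borel
sigma-algebra up to null sets. The following two statements are
\cite[Corollaries 4.1 and 4.2]{LS}.

\begin{corollary}
\label{c:B}
The sets $B[j]=\{x\in X_f\mid(\rf\sigma x)_{1_\Gamma}=j\}$,
$c_f^-\le j\le c_f^+$, form a generator $\mathcal B_f$
$(\textup{mod}\;\mu_f)$ for $\lambda_f$.
\end{corollary}

\begin{proof}
The translate $\lambda^\gamma\mathcal B_f$ records the coordinate
$(\rf\sigma x)_\gamma$, and $x=\eta(m(\rf\sigma x))$ a.e. by
\eqref{eq:inverse}.
\end{proof}

\begin{corollary}
\label{c:C}
The sets
$C_j=\{x\in X_f\mid j/\|f\|_1\le(\sigma x)_{1_\Gamma}<(j+1)/\|f\|_1\}$,
$0\le j<\|f\|_1$, form a generator $\mathcal C_f$ $(\textup{mod}\;\mu_f)$ for
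$\lambda_f$.
\end{corollary}

\begin{proof}
If $x$ and $x'$ lie in the same atom of
$\bigvee_{\delta\,:\,f_\delta\ne0}\lambda^\delta\mathcal C_f$, then
$|(\sigma x)_\delta-(\sigma x')_\delta|<1/\|f\|_1$ whenever $f_\delta\ne0$.
The integers $(\rf\sigma x)_{1_\Gamma}$ and $(\rf\sigma x')_{1_\Gamma}$ then
differ by less than $1$, and so coincide. This join therefore refines
$\mathcal B_f$.
\end{proof}

\section{Examples}
\label{s:examples}

Many intrinsically ergodic actions are listed in \cite[Sections 5 and 6]{LS}.
We look at two actions which are not intrinsically ergodic. The first shows
what the map $T$ does when the coding loses information.

\begin{example}
Let $\Gamma=\ZZ$ with generator $u$, and let $f=u-1$. Then $Y_f\cong[0,1)$
consists of constant sequences, $\bar Z_f=\{0\}$, and the barycentre is
$\frac12$. The map $T(t)=\frac t2+\frac14$ sends Lebesgue measure to the
uniform distribution on $[\frac14,\frac34)$, a second measure of maximal
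entropy.
\end{example}

For the second example we need another criterion for \eqref{eq:inverse}, which
does not involve entropy or amenability.

\begin{proposition}
\label{p:Fourier}
Suppose that $f\in\ZZ\Gamma$ has the following properties.
\begin{enumerate}
\item $\rf$ is injective on $\ell^2(\Gamma,\mathbb C)$;
\item $n(\gamma-1_\Gamma)\notin\ZZ\Gamma f$ whenever $n\ge1$ and
$\gamma\ne1_\Gamma$.
\end{enumerate}
Then \eqref{eq:inverse} holds, and with it the conclusions of Theorem
\ref{t:main} and Corollaries \ref{c:B} and \ref{c:C}.
\end{proposition}

\begin{proof}
We work in $L^2(Y_f,\nu_f)$. Put $v_\gamma(y)=y_\gamma-m(\rf y)_\gamma$ and
$e_{n,\gamma}(y)=e^{2\pi iny_\gamma}$, and fix an integer $n\ne0$. By (2), the
functions $e_{n,\gamma}$, $\gamma\in\Gamma$, come from distinct characters of
$X_f$, so they are orthonormal. By invariance of $\nu_f$, the numbers
\[
w_\gamma=\langle v_\gamma,e_{n,1_\Gamma}\rangle
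=\langle v_{1_\Gamma},e_{n,\gamma^{-1}}\rangle
\]
are Fourier coefficients of $v_{1_\Gamma}$, and
$w\in\ell^2(\Gamma,\mathbb C)$ by Bessel's inequality. Lemma
\ref{l:barycentre} gives $\sum_\delta f_\delta v_{\gamma\delta}=0$ a.e., so
$\rf w=0$, and $w=0$ by (1).

Thus $v_{1_\Gamma}$ is orthogonal to $e_{n,1_\Gamma}$ for every $n\ne0$, and
also for $n=0$, since it has mean zero. By density of trigonometric
polynomials it is orthogonal to $y_{1_\Gamma}$. It is orthogonal to
$E(y_{1_\Gamma}\mid\mathcal S)$ as well, and hence to itself. By equivariance,
every $v_\gamma$ vanishes a.e.
\end{proof}

\begin{example}
Let $\HH$ be the discrete Heisenberg group, with standard generators $u_1,u_2$
and centre generated by $u_3$, and let $f=1-u_1-u_2$. The action $\lambda_f$
has zero entropy, and \cite[Example 5.5]{LS} leaves open whether it is
conjugate to the shift on $(\bar Z_f,\nu_f^\hash)$ and whether
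$\{B[-1],B[0]\}$ is a generator. Both answers are affirmative, because $f$
satisfies the hypotheses of Proposition \ref{p:Fourier}.

To check (1), recall that $\HH$ is orderable, so that $\mathbb C\HH$ has no
zero divisors. Linnell \cite{Linnell} proved that if $G$ is an elementary
amenable group whose finite subgroups have bounded order, and if
$\alpha\in\mathbb CG$ is not a zero divisor, then $\alpha\beta\ne0$ for every
nonzero $\beta\in\ell^2(G,\mathbb C)$. Since
$(\rf w)_{\gamma^{-1}}=(f\beta)_\gamma$ for $\beta_\gamma=w_{\gamma^{-1}}$,
this gives (1).

To check (2), suppose that $n(\gamma-1_\HH)=gf$ with $n\ge1$, $\gamma\ne1_\HH$
and $g\in\ZZ\HH$. The ring homomorphism $\ZZ\HH\to\mathbb Q$ with
$u_1\mapsto3$ and $u_2\mapsto-2$ annihilates $f$. It therefore sends $\gamma$
to $1$, which forces $\gamma$ to be a power of $u_3$. Grade $\ZZ\HH$ by
$\deg u_1=\deg u_2=1$, so that $gf=n(\gamma-1_\HH)$ is homogeneous of degree
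$0$. If $g'$ and $g''$ are the lowest and highest homogeneous parts of
$g\ne0$, then $g'$ and $-g''(u_1+u_2)$ are nonzero homogeneous parts of $gf$
of different degrees. This contradiction proves (2).
\end{example}

\begin{thebibliography}{99}

\bibitem{Berg} K.\,R. Berg, \emph{Convolution of invariant measures, maximal
entropy}, Math. Systems Theory \textbf{3} (1969), 146--150.

\bibitem{Bowen} R. Bowen, \emph{Markov partitions for Axiom A
diffeomorphisms}, Amer. J. Math. \textbf{92} (1970), 725--747.

\bibitem{CL} N.-P. Chung and H. Li, \emph{Homoclinic groups, IE groups, and
expansive algebraic actions}, Invent. Math. \textbf{199} (2015), 805--858.

\bibitem{Deninger} C. Deninger, \emph{Fuglede--Kadison determinants and
entropy for actions of discrete amenable groups}, J. Amer. Math. Soc.
\textbf{19} (2006), 737--758.

\bibitem{ES} M. Einsiedler and K. Schmidt, \emph{Markov partitions and
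homoclinic points of algebraic $\ZZ^d$-actions}, Proc. Steklov Inst. Math.
\textbf{216} (1997), 259--279.

\bibitem{KV} R. Kenyon and A. Vershik, \emph{Arithmetic construction of sofic
partitions of hyperbolic toral automorphisms}, Ergodic Theory Dynam. Systems
\textbf{18} (1998), 357--372.

\bibitem{KL} D. Kerr and H. Li, \emph{Ergodic Theory: Independence and
Dichotomies}, Springer, Cham, 2016.

\bibitem{LS} H. Li and K. Schmidt, \emph{Intrinsic ergodicity, generators, and
symbolic representations of algebraic group actions}, Funct. Anal. Appl.
\textbf{58} (2024), 39--64; arXiv:2311.11024.

\bibitem{LinS} E. Lindenstrauss and K. Schmidt, \emph{Symbolic representations
of nonexpansive group automorphisms}, Israel J. Math. \textbf{149} (2005),
227--266.

\bibitem{Linnell} P.\,A. Linnell, \emph{Zero divisors and group von Neumann
algebras}, Pacific J. Math. \textbf{149} (1991), 349--363.

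\bibitem{Sinai} Ya.\,G. Sinai, \emph{Markov partitions and
C-diffeomorphisms}, Funct. Anal. Appl. \textbf{2} (1968), 61--82.

\bibitem{Vershik} A.\,M. Vershik, \emph{Arithmetic isomorphism of hyperbolic
toral automorphisms and sofic shifts}, Funct. Anal. Appl. \textbf{26} (1992),
170--173.

\bibitem{Weiss} B. Weiss, \emph{Intrinsically ergodic systems}, Bull. Amer.
Math. Soc. \textbf{76} (1970), 1266--1269.

\end{thebibliography}

\end{document}
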